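\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{xcolor,hyperref}
\hypersetup{colorlinks=true,citecolor=black,linkcolor=black}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\partial}
\newcommand{\dchi}{\,{\rm d}\chi}
\newcommand{\bt}{\widetilde b}
\newcommand{\Zf}{Z^{\rm top}_{f,0}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fix}{Fix}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{irem}{Remark}

\begin{document}
\title[Strong monodromy conjecture via vector fields]{A short proof of the strong monodromy conjecture for cones over hypersurfaces with weighted homogeneous isolated singularities}
\author{Claude}
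\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ define a hypersurface in $\PP^{n-1}$, $n\geq3$, whose components have the same multiplicity and whose reduction has only weighted homogeneous isolated singularities. We give a short proof that the product of the Bernstein-Sato polynomial and the topological zeta function of $f$ is a polynomial. M.~Saito proved this for $n=3$, and for $n\geq4$ when the singularities are homogeneous. Our argument is the same in all dimensions. Transposing the functional equation yields a linear vector field which annihilates $f$, and a fixed point formula for this vector field gives exactly the cancellation needed in the zeta function.
\end{abstract}
\maketitle

\section*{Introduction}
\noindent
Let $f\in\C[x_1,\dots,x_n]$ be homogeneous of degree $d\geq1$, where $n\geq3$, and let $Z\subset\PP^{n-1}$ be its divisor. We compare the local topological zeta function $\Zf(s)$ with the Bernstein-Sato polynomial $b_f(s)$ under the following condition.
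\begin{itemize}
\item[(W)] The set $\Sigma:={\rm Sing}\,Z_{\rm red}$ is finite, and at each $p\in\Sigma$ there are analytic coordinates in which $Z_{\rm red}$ is defined by a weighted homogeneous polynomial with positive rational weights.
\end{itemize}
We normalize the weights so that this polynomial has weighted degree $1$, and denote their sum by $\alpha_p$.

Both invariants will be related to the space $\g$ of linear vector fields $\sum a_{ij}x_j\dd_i$ annihilating $f$. We regard $\xi\in\g$ also as the endomorphism $(a_{ij})$ of $\C^n$. Let $\Fix\xi\subset\PP^{n-1}$ be the set of its eigenlines, and $\lambda_p(\xi)$ the eigenvalue at $p\in\Fix\xi$. Under (W) we have $\Sigma\subset\Fix\xi$, because the flow of $\xi$ preserves the finite set $\Sigma$. Write $\zeta_p(s)$ for the local topological zeta function of $Z$ at $p\in\PP^{n-1}$. Our first result is a fixed point formula, in which the integral is taken with respect to the Euler characteristic. It does not require (W).

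\begin{ithm}\label{T1}
If $\xi\in\g$ is diagonalizable with integer eigenvalues, then
\[
(\tr\xi)\,\Zf(s)=\int_{\Fix\xi}\lambda_p(\xi)\,\zeta_p(s)\dchi(p).
\]
\end{ithm}

This is proved by counting the orbits of a $\C^*$-action once at their sources and once at their sinks. It shows that, when $\tr\xi\ne0$, the blowup of the origin contributes no pole at $-\frac nd$. For $n=3$ this cancellation was found by Bath and Veys \cite{BV} and by Saito \cite[Section 3]{Sa1}, through calculations with a normal form of $f$.

The second result finds the same traces and eigenvalues in the reduced Bernstein-Sato polynomial $\bt(s):=b_f(s)/(s+1)$.

\begin{ithm}\label{T2}
Assume {\rm(W)}, with $Z$ reduced and $d\geq2$. Then there are $\xi\in\g$ and polynomials $\mu_p(s)$ for $p\in\Sigma$ such that
\[
\bt(s)=-d\,(s+\alpha_p)\,\mu_p(s),\qquad
\bt(-\tfrac nd)=\tr\xi,\qquad
\mu_p(-\tfrac nd)=\lambda_p(\xi).
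\]
\end{ithm}

In particular $-\frac nd$ is a root of $b_f(s)$ if the trace vanishes on $\g$. That criterion is known, see \cite[Theorem C]{BV} and \cite[Theorem 1]{Sa1}, and we owe the role of the trace to these papers. The idea of detecting this root through vector fields generating the annihilator of $f^s$ appears in Walther's work on arrangements \cite{Wa}. The additional point in Theorem~\ref{T2} is that one vector field $\xi$ accounts for all the $\mu_p$, and this is what controls multiplicities. The main theorem follows from Theorems~\ref{T1} and \ref{T2} by partial fractions.

\begin{ithm}\label{T3}
Assume {\rm(W)} and $Z=mZ_{\rm red}$ for some $m\geq1$. Then $b_f(s)\Zf(s)$ is a polynomial. In other words, a pole of $\Zf(s)$ of order $k$ is a root of $b_f(s)$ of multiplicity at least $k$.
\end{ithm}

For $n\geq4$ the condition $Z=mZ_{\rm red}$ is automatic, since two components of $Z$ would meet in infinitely many points. As $f$ is homogeneous, the local invariants at $0$ may be replaced by the global ones.

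Theorem~\ref{T3} is due to Saito if $n=3$, and if $n\geq4$ and all the singularities are \emph{homogeneous} \cite[Theorems 3 and 4]{Sa1}. His proof uses the degeneration of the pole order spectral sequence \cite{Sa2}, the Denef-Loeser formula for Newton-nondegenerate polynomials, a Hodge-theoretic criterion for multiple roots, and the du Plessis-Wall classification of hypersurfaces with a one-parameter symmetry group. We use none of these, only standard facts about resolutions, algebraic group actions and regular sequences. To our knowledge the weighted homogeneous case with $n\geq4$ is new. For $n=3$, Bath and Veys \cite[Theorem A]{BV} show under (W) that poles are roots even for the motivic zeta function and for components of arbitrary multiplicities. We do not reprove that result.

\begin{irem}\label{R1}
Let $f=g^m$. Then $\Zf(s)=Z^{\rm top}_{g,0}(ms)$ by definition. The functional equation of $f$ can be written $b_f(s)g^{ms}=\bigl(P(s)g^{m-1}\bigr)g^{ms+1}$, so $b_g(ms)$ divides $b_f(s)$. Hence it suffices to prove Theorem~\ref{T3} for reduced $Z$. We may also suppose $d\geq2$, since $b_f(s)\Zf(s)=1$ for linear $f$.
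\end{irem}

\tableofcontents
\numberwithin{equation}{section}

\section{Topological zeta function}\label{S1}

For a constructible function $\varphi$ on a complex variety $X$ with values in $\C(s)$, put $\int_X\varphi\dchi:=\sum_c c\,\chi(\varphi^{-1}(c))$. This integral satisfies Fubini's theorem for morphisms of varieties. If $T:=\C^*$ acts on $X$ and $\varphi$ is invariant, then
\begin{equation}\label{e:fix}
\int_X\varphi\dchi=\int_{X^T}\varphi\dchi,
\end{equation}
because nontrivial orbits have Euler characteristic $0$.

Let $D$ be an effective divisor on a smooth variety $Y$, and $\pi\colon X\to Y$ an embedded resolution. For each component $D_i$ of $\pi^{-1}(D)$, let $N_i$ and $\nu_i-1$ be its coefficients in $\pi^*D$ and $K_{X/Y}$. For $q\in X$ and $y\in Y$, set
\[
\psi(q):=\prod_{D_i\ni q}\frac1{N_is+\nu_i},\qquad
Z^{\rm top}_{D,y}(s):=\int_{\pi^{-1}(y)}\psi\dchi.
\]
The latter depends only on the analytic germ of $(Y,D)$ at $y$, see \cite{DL1}, \cite{DL2}. It equals $1$ for $y\notin D$, and $1/(s+1)$ where $D$ is reduced and smooth. By definition $\Zf=Z^{\rm top}_{\{f=0\},0}$ and $\zeta_p=Z^{\rm top}_{Z,p}$.

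If $\pi$ resolves $(\PP^{n-1},Z)$, then the total space of $\pi^*\mathcal O(-1)$ is an embedded resolution of $\{f=0\}\subset\C^n$. Its fiber over $0$ is the zero section, which has $(N,\nu)=(d,n)$. The other components are the preimages of the $D_i$, with the same $(N_i,\nu_i)$. This gives the familiar formula
\begin{equation}\label{e:cone}
(ds+n)\,\Zf(s)=\int_{\PP^{n-1}}\zeta_p(s)\dchi(p).
\end{equation}

\section{Equivariant case}\label{S2}

Now let $Y$ be $\C^r$ or $\PP^r$, with a linear action of $T$ preserving $D$. By functorial resolution \cite[Chapter 3]{Ko}, we can take $\pi$ projective, equivariant, and an isomorphism outside ${\rm Sing}\,D_{\rm red}$. A function or form has \emph{weight} $k$ if pulling it back by $t\in T$ multiplies it by $t^k$. At $y\in Y^T$, take a local equation $h$ of $D$ and a local volume form $\omega$ having weights, say $\kappa$ and $\tau$, and put
\[
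\delta(y):=\kappa s+\tau.
\]
This is independent of the choices, since a unit at a fixed point can only have weight $0$.

For an invariant constructible set $S\subset X\setminus X^T$, define a weighted count of its orbits by
\[
\Phi(S):=\int_{S/T}|{\rm Stab}(q)|\,\psi(q)\dchi.
\]
Here $S/T$ is formed piecewise: by Rosenlicht's theorem \cite{Ro}, $S$ has a finite partition into invariant locally closed subsets with geometric quotients. Passing to a common refinement shows that $\Phi(S)$ does not depend on the partition. Let $X^+$ and $X^-$ be the sets of $q\in X\setminus X^T$ for which $t\cdot q$ has a limit as $t\to0$ and as $t\to\infty$ respectively.

\begin{lem}\label{L:flow}
We have
\[
\int_{Y^T}\delta(y)\,Z^{\rm top}_{D,y}(s)\dchi(y)=\Phi(X^+)-\Phi(X^-).
\]
\end{lem}

\begin{proof}
Let $q\in X^T$. It has an invariant affine neighborhood \cite{Su}, on which the ideals of $q$ and of the $D_i$ are spanned by functions having a weight. So there are regular functions $z_1,\dots,z_r$ on it, of weights $k_1,\dots,k_r$, which are coordinates centered at $q$ and include a local equation of each $D_i$ through $q$. Let $(N_j,\nu_j)$ be the data of $\{z_j=0\}$, taken to be $(0,1)$ if this is not one of the $D_i$. Up to units at $q$, we have $\pi^*h=\prod z_j^{N_j}$ and $\pi^*\omega=\prod z_j^{\nu_j-1}{\rm d}z_1\wedge\dots\wedge{\rm d}z_r$. Comparing weights gives
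\begin{equation}\label{e:weights}
\delta(\pi(q))=\sum_jk_j(N_js+\nu_j).
\end{equation}

Let $X_q^\pm\subset X^\pm$ consist of the points with limit $q$. By Bia\l ynicki-Birula's theorem \cite{Bi}, the limit maps $X^\pm\to X^T$ are piecewise morphisms, and $X_q^+\cup\{q\}$ is an affine space with coordinates the $z_j$ of positive weight, on which the other $z_j$ vanish. On this space $\psi=\prod_{z_j=0}(N_js+\nu_j)^{-1}$, since this holds near $q$ and both sides are invariant.

Stratify $X_q^+$ according to which coordinates vanish. The integrand of $\Phi$ is constant on each stratum, and a stratum of dimension $l$ has quotient $(\C^*)^{l-1}$. So only the coordinate axes contribute. The punctured $z_j$-axis is a single orbit with stabilizer of order $k_j$. Arguing in the same way for the inverse action, we get
\[
\Phi(X_q^\pm)=\sum_{\pm k_j>0}|k_j|\,(N_js+\nu_j)\,\psi(q).
\]
Thus $\Phi(X_q^+)-\Phi(X_q^-)=\delta(\pi(q))\psi(q)$ by \eqref{e:weights}. Now integrate over $q\in X^T$. By Fubini's theorem the left side gives $\Phi(X^+)-\Phi(X^-)$. The right side gives the integral in the statement, by \eqref{e:fix} applied to $\pi^{-1}(y)$ for $y\in Y^T$.
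\end{proof}

The following consequence is known, see \cite{BBV}.

\begin{cor}\label{C:local}
Assume {\rm(W)}, with $Z$ reduced. Then $(s+1)(s+\alpha_p)\zeta_p(s)$ is a polynomial for every $p\in\Sigma$.
\end{cor}

\begin{proof}
Let $D\subset Y=\C^{n-1}$ be the weighted homogeneous model of $(Z,p)$, with weights $w_j$. It is smooth outside $0$. Let $T$ act with positive integer weights $\kappa w_j$, so that $Y^T=\{0\}$ and $\delta(0)=\kappa(s+\alpha_p)$. As $\pi$ is proper, $X^+=X\setminus X^T$ and $X^-=\pi^{-1}(0)\setminus X^T$. Lemma~\ref{L:flow} gives
\[
\kappa(s+\alpha_p)\,\zeta_p(s)=\Phi\bigl(X\setminus\pi^{-1}(0)\bigr),
\]
and outside $\pi^{-1}(0)$ the only values of $\psi$ are $1$ and $1/(s+1)$.
\end{proof}

\begin{rem}
Lemma~\ref{L:flow} is a logarithmic version of a classical fact: for a circle action with isolated fixed points on a compact almost complex manifold, the weights at the fixed points cancel in pairs, see Hattori \cite{Ha}.
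\end{rem}

\section{Proof of Theorem~\ref{T1}}\label{S3}

The vector field $\xi$ generates a linear action of $T$ fixing $f$, whose fixed locus in $Y=\PP^{n-1}$ is $\Fix\xi$. Take $D=Z$. Given $p\in\Fix\xi$, choose linear coordinates with $\xi=\sum e_ix_i\dd_i$ and $p=[0:\dots:0:1]$, so that $e_n=\lambda_p(\xi)$. The local equation $f/x_n^d$ has weight $-de_n$, and the volume form $\bigwedge_{i<n}{\rm d}(x_i/x_n)$ has weight $\tr\xi-ne_n$. Hence
\[
\delta(p)=\tr\xi-(ds+n)\lambda_p(\xi).
\]
Since $X$ is projective, we have $X^+=X^-$, and Lemma~\ref{L:flow} becomes
\[
(\tr\xi)\int_{\Fix\xi}\zeta_p(s)\dchi(p)=(ds+n)\int_{\Fix\xi}\lambda_p(\xi)\,\zeta_p(s)\dchi(p).
\]
By \eqref{e:fix} and \eqref{e:cone}, the integral on the left is $(ds+n)\Zf(s)$. Dividing by $ds+n$ proves Theorem~\ref{T1}.\qed

\begin{rem}
For $f=y^2z-x^3$, take $\xi=2z\dd_z-y\dd_y$, which has trace $1$. Its nonzero eigenvalues are $2$ at the cusp and $-1$ at the flex. So
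\[
\Zf(s)=2\cdot\frac{4s+5}{(s+1)(6s+5)}-\frac1{s+1}=\frac{2s+5}{(s+1)(6s+5)}.
\]
\end{rem}

\section{Proof of Theorem~\ref{T2}}\label{S4}

Put $R:=\C[x_1,\dots,x_n]$ and $f_i:=\dd_if$, and let $\D$ be the Weyl algebra of $R$. Choose linear coordinates such that $\{x_n=0\}$ misses $\Sigma$ and is transversal to $Z$. We identify the complement of this hyperplane with $\{x_n=1\}\subset\C^n$, so that each $p\in\Sigma$ is also a point of $\C^n$. Set $h:=f|_{x_n=1}$ and $h_i:=\dd_ih$ for $i<n$.

Near $p\in\Sigma$, the function $h$ is a unit times a weighted homogeneous polynomial in suitable coordinates. The weighted Euler field therefore multiplies $h$ by a function with value $1$ at $p$. Dividing the field by this function, we obtain a holomorphic vector field $\theta_p$ with
\begin{equation}\label{e:euler}
\theta_ph=h,\qquad\theta_p(p)=0,\qquad(\dv\theta_p)(p)=\alpha_p.
\end{equation}
The last equality holds in any coordinates, because the divergence of a vector field at a zero is the trace of its linear part. We need two consequences of \eqref{e:euler}.

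\begin{lem}\label{L:div}
Let $\theta$ be a holomorphic vector field on $\{x_n=1\}$ near $p\in\Sigma$, with $\theta h=gh$ for a holomorphic function $g$. Then $\theta(p)=0$ and $(\dv\theta)(p)=\alpha_p\,g(p)$.
\end{lem}

\begin{proof}
This holds for $g\theta_p$ by \eqref{e:euler}. The difference $\theta-g\theta_p$ annihilates $h$, and the $h_i$ form a regular sequence at $p$. So the difference is a sum of fields $a(h_i\dd_j-h_j\dd_i)$. Such a field vanishes at $p$, and so does its divergence $h_i\dd_ja-h_j\dd_ia$.
\end{proof}

\begin{lem}\label{L:ann}
The left ideal $\{P\in\D\mid Pf^s=0\}$ is generated by vector fields annihilating $f$.
\end{lem}

\begin{proof}
By transversality, $f_1,\dots,f_{n-1},x_n$ have no common zero except $0$, so they form a regular sequence. Put $I:=(f_1,\dots,f_{n-1})$. Then $R/I$ embeds in
\[
(R/I)[x_n^{-1}]=M[x_n^{\pm1}],\qquad
M:=\C\bigl[\tfrac{x_1}{x_n},\dots,\tfrac{x_{n-1}}{x_n}\bigr]\big/(h_1,\dots,h_{n-1}),
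\]
where $f_n$ becomes $d\,x_n^{d-1}h$ by Euler's identity. In each local factor of the Artinian ring $M$, the element $h$ is either a unit or, by \eqref{e:euler}, zero. Hence for $a\in R$ and $j\geq1$,
\begin{equation}\label{e:colon}
af_n^j\in I\ \Longrightarrow\ af_n\in I.
\end{equation}

Call $G\in R[y_1,\dots,y_n]$ a \emph{relation} if it is homogeneous in $y$ and $G(f_1,\dots,f_n)=0$. We claim that every relation lies in the ideal $L$ generated by the relations of degree $1$. We use two standard properties of the regular sequence $f':=(f_1,\dots,f_{n-1})$, see \cite[Section 5.5]{HS}. Let $H$ be a form of degree $k$ in $y':=(y_1,\dots,y_{n-1})$ over $R$. If $H(f')\in I^{k+1}$, then the coefficients of $H$ are in $I$. If $H(f')=0$, then $H$ is in the ideal generated by the $f_iy_j-f_jy_i$.

Write a relation of degree $l$ as $G=\sum_{j=k}^lG_j(y')\,y_n^{l-j}$. If $k=l$, then $G\in L$ by the second property. If $k<l$, then $f_n^{l-k}G_k(f')\in I^{k+1}$. By the first property and \eqref{e:colon}, each coefficient $a$ of $G_k$ satisfies $af_n\in I$. So $ay_n$ is congruent modulo $L$ to a linear form in $y'$. We can therefore increase $k$ by changing $G$ modulo $L$, and the claim follows.

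Now let $Pf^s=0$ with $P\ne0$ of order $l$. The coefficient of $s^l$ in $Pf^s$ shows that the principal symbol of $P$ is a relation; in particular $l\geq1$. The relations of degree $1$ are the symbols of the vector fields annihilating $f$. By the claim, we can lower the order of $P$ by subtracting left multiples of such fields. The lemma follows by induction on $l$.
\end{proof}

\begin{rem}
Lemma~\ref{L:ann} is not new, and its proof is included for completeness. The claim says that the Jacobian ideal is of linear type, see \cite{NN}, and the argument for it is that of Huneke \cite{Hu} and Valla \cite{Va} for $d$-sequences. For the passage to $f^s$, see \cite{Na} and \cite{Wa}.
\end{rem}

We turn to Theorem~\ref{T2}. Grade $\D[s]$ by $\deg x_i=1$, $\deg\dd_i=-1$, $\deg s=0$, and put $E:=\sum x_i\dd_i$. In the functional equation $b_f(s)f^s=P(s)f^{s+1}$ we may take $P(s)$ homogeneous of degree $-d$. This degree is negative, so $P(s)=\sum P_i(s)\dd_i$. Dividing the equation by $s+1$ gives
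\[
\bt(s)f^s=\sum_iP_i(s)f_if^s.
\]
Here $s$ acts as $E/d$ on $f^s$, and as $(E-d+1)/d$ on $f_if^s$. Eliminating $s$ and applying Lemma~\ref{L:ann}, we get an identity in $\D$ of the form
\[
\bt(E/d)=\sum_iA_if_i+\sum_jB_j\xi_j,
\]
where the $\xi_j$ are vector fields annihilating $f$. Taking the part of degree $0$, we may assume that $B_j$ and $\xi_j$ are homogeneous of opposite degrees.

Let $P\mapsto P^*$ be the transposition, that is, the anti-automorphism of $\D$ with $x_i^*=x_i$ and $\dd_i^*=-\dd_i$. It preserves degrees, and $\eta^*u=-\dv(u\eta)$ for a vector field $\eta$ and a function $u$. For $s\in\C$, put
\[
u_s:=x_n^{-ds-n},
\]
with the branch equal to $1$ on $\{x_n=1\}$. Then $(E/d)^*u_s=su_s$. Transposing the above identity and applying it to $u_s$, we obtain
\begin{equation}\label{e:key}
\bt(s)\,u_s=\sum_if_i\,A_i^*u_s+\dv\eta_s,
\qquad\eta_s:=-\sum_j(B_j^*u_s)\,\xi_j.
\end{equation}
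The vector field $\eta_s$ annihilates $f$, and $\eta_s/u_s$ has degree $0$ and coefficients in $R[x_n^{-1},s]$. We evaluate \eqref{e:key} at the origin and at the points of $\Sigma$.

For $s=-\frac nd$ we have $u_s=1$. So $\xi:=\eta_{-n/d}$ has polynomial coefficients and degree $0$, that is, $\xi\in\g$. Now \eqref{e:key} is an identity of polynomials, and the $f_i$ vanish at the origin. This gives $\bt(-\frac nd)=\tr\xi$.

For arbitrary $s$, write $\eta_s=g_sE+\theta$, where $\theta$ has no $\dd_n$-component. The function $g_s$ is homogeneous of degree $-ds-n$, so
\[
\dv(g_sE)=(E+n)g_s=-ds\,g_s.
\]
The field $\theta$ is tangent to $\{x_n=1\}$, where it satisfies $\theta h=-d\,g_sh$ because $\eta_sf=0$. For $p\in\Sigma$, put $\mu_p(s):=g_s(p)$, which is a polynomial in $s$. Lemma~\ref{L:div} gives
\begin{equation}\label{e:atp}
\eta_s(p)=\mu_p(s)E(p),\qquad(\dv\eta_s)(p)=-d\,(s+\alpha_p)\,\mu_p(s).
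\end{equation}
At $s=-\frac nd$, the first equality says that $\lambda_p(\xi)=\mu_p(-\frac nd)$. The left side of the second is $\bt(s)$ by \eqref{e:key}, since $u_s(p)=1$ and all the $f_i$ vanish at $p$. Theorem~\ref{T2} is proved.\qed

\section{Proof of Theorem~\ref{T3}}\label{S5}

By Remark~\ref{R1}, we may assume that $Z$ is reduced and $d\geq2$. Put $F(s):=(s+1)\Zf(s)$. We must show that $\bt(s)F(s)$ is a polynomial.

For $p\notin\Sigma$ the function $(s+1)\zeta_p(s)$ is a polynomial. For $p\in\Sigma$ it is a polynomial plus $c_p/(s+\alpha_p)$ with $c_p\in\C$, by Corollary~\ref{C:local}. So \eqref{e:cone} and Theorem~\ref{T1} give
\begin{align}
(ds+n)F(s)&=\sum_{p\in\Sigma}\frac{c_p}{s+\alpha_p}+Q(s)\quad\text{with }Q(s)\in\C[s],\label{e:A}\\
(\tr\xi)\,F(s)&\equiv\sum_{p\in\Sigma}\frac{c_p\,\lambda_p(\xi)}{s+\alpha_p}\pmod{\C[s]}.\label{e:B}
\end{align}
The congruence \eqref{e:B} holds in fact for \emph{every} $\xi\in\g$. It is linear in $\xi$ and trivial for nilpotent $\xi$, so it is enough to see that $\g$ is spanned by nilpotent elements and elements as in Theorem~\ref{T1}. Now $\g$ is the Lie algebra of the stabilizer of $f$ in ${\rm GL}_n(\C)$. Hence it is closed under Jordan decomposition, and each of its semisimple elements is tangent to a torus of the stabilizer \cite[4.4 and 11.8]{Bo}. The Lie algebra of such a torus is spanned by the generators of its $\C^*$-subgroups, as required.

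Take $\xi$ and the $\mu_p$ from Theorem~\ref{T2}. If $\tr\xi\ne0$, then $\bt(s)F(s)$ is a polynomial by \eqref{e:B}, since each $s+\alpha_p$ divides $\bt(s)$.

If $\tr\xi=0$, then the sum in \eqref{e:B} is a polynomial. Adding up its residues gives $\sum_pc_p\lambda_p(\xi)=0$. By \eqref{e:A} and Theorem~\ref{T2},
\[
(ds+n)\,\bt(s)F(s)=\bt(s)Q(s)-d\sum_{p\in\Sigma}c_p\,\mu_p(s).
\]
The right side is a polynomial, and its value at $s=-\frac nd$ is
\[
(\tr\xi)\,Q(-\tfrac nd)-d\sum_{p\in\Sigma}c_p\,\lambda_p(\xi)=0.
\]
So it is divisible by $ds+n$, which proves Theorem~\ref{T3}.\qed

\begin{rem}
The description of the poles in \cite[Theorem 2]{Sa1} also follows. Let $Z$ be a reduced curve of degree $d\geq3$ satisfying (W), and let $\xi=\sum e_ix_i\dd_i\in\g$ be nonzero. If $|e_i|$ is maximal, no monomial $x_i^{d-1}x_j$ occurs in $f$. So the $i$th coordinate point $p$ lies in $\Sigma$, and $\lambda_p(\xi)\ne0$. The computation of \eqref{e:atp}, with $s=-\frac3d$ and $\xi$ in place of $\eta_s$, gives $\tr\xi=(3-d\alpha_p)\lambda_p(\xi)$. Hence $\tr\xi\ne0$ or $\alpha_p=\frac3d$. By \eqref{e:B} or \eqref{e:A} respectively, every pole of $\Zf(s)$ is $-1$ or $-\alpha_{p'}$ for some $p'\in\Sigma$. These two numbers are poles of $\zeta_{p'}(s)$ by \cite[Theorem 4.3]{Ve}.
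\end{rem}

\end{document}
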